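\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}

\newcommand\calc{\mathcal{C}}
\newcommand\one{\mathbf{1}}
\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\newcommand\rev{\mathrm{rev}}
\renewcommand\hom{\operatorname{Hom}}
\DeclareMathOperator{\tr}{Tr}

\title{Equivariant $\alpha$-induction Frobenius algebras and equivariant full centers via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a group $G$, Oikawa constructed $G$-equivariant versions of Rehren's $\alpha$-induction Q-system and of the full center, and proved that they are isomorphic. We give a short proof of the construction and of the isomorphism under the same hypotheses, including the statements for Q-systems. Morphisms into the $\alpha$-induction algebra and morphisms out of it are both described by bimodule maps, and then the product and the coproduct are both given by the tensor product of bimodule maps. The idempotent defining the full center becomes the averaging of left module maps to bimodule maps.
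\end{abstract}

\tableofcontents

\section{Introduction}

A Frobenius algebra $A$ in the representation category of a rational chiral conformal field theory determines a two-dimensional theory in two ways. The first uses the $\alpha$-induction functors $\alpha^\pm$ \cite{LR}\cite{BEK}: Rehren \cite{Reh} wrote down a Q-system with underlying object $\bigoplus_{\lambda,\mu}\dim\hom(\alpha^+(\lambda),\alpha^-(\mu))\,\lambda\boxtimes\mu^\vee$. The second is the full center of Fjelstad, Fuchs, Runkel and Schweigert \cite{FjFRS}. Bischoff, Kawahigashi and Longo \cite[Proposition 4.18]{BKL} proved that the two agree.

Following Nojima's induction for twisted representations \cite{Noj}, Oikawa extended both results to $G$-braided fusion categories. He defined a $G$-equivariant Frobenius algebra $\Theta^G_\alpha(A)$ by its matrix coefficients and verified the axioms by expansions in bases \cite[Theorem 4.15]{Oik}. He then identified it with the $G$-equivariant full center $Z^G(A)$ \cite[Theorem 5.25]{Oik}. This second step uses a group action on the bicategory of Frobenius algebras, a graphical calculus for crossings of induced bimodules with one-sided modules, and spaces of local morphisms.

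We reprove both theorems (Theorems \ref{thm1} and \ref{thm2}) without those tools. The object $\theta$ underlying $\Theta^G_\alpha(A)$ comes with two isomorphisms, transposed to each other by the trace:
\begin{align*}
\hom(\lambda\boxtimes\mu^\vee,\theta)&\cong\hom(\alpha^+(\lambda),\alpha^-(\mu)),&
\hom(\theta,\lambda\boxtimes\mu^\vee)&\cong\hom(\alpha^-(\mu),\alpha^+(\lambda)).
\end{align*}
We use them for all $\lambda$ and $\mu$ of the same degree, simple or not. Under the first the product of $\theta$ is $\otimes_A$, and under the second the coproduct is $\otimes_A$. No axiom has to be checked in a basis. The full center is a retract of an algebra $B$ which has the same description with left module maps in place of bimodule maps. Forgetting the right action therefore gives an algebra map $\theta\to B$ and a coalgebra map $B\to\theta$. Up to the factor $\dim A$ they split the left central idempotent of $B$, because that idempotent averages over the right action.

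Several ingredients are known when $G$ is trivial. The relation of $\alpha$-induction to averaging and to central idempotents is due to Fr\"ohlich, Fuchs, Runkel and Schweigert \cite{FRS}\cite{FFRS}. In particular, Lemma \ref{lemP} is a version of \cite[Proposition 3.14(i)]{FFRS} and plays the same role here as in \cite{BKL} and \cite{Oik}; we include a direct proof. Davydov \cite{Dav} characterized the full center, as an algebra, by a universal property, and deduced an isomorphism of the first kind above. Schaumann \cite{Sch} obtained Frobenius structures from traces. The closest in method are Hardiman \cite{Har}, who makes a functor of $\alpha$-induction intertwiners on the tube category into a Frobenius algebra, and King and Hardiman \cite{KH}, who compare it with the full center by the Yoneda lemma. Our contribution is to use the two isomorphisms together. This yields Rehren's coproduct, its normalization, the equivariant structure and unitarity from one argument, for any group and field and for a possibly degenerate braiding. From \cite{Oik} we take only the definitions.

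Section \ref{secpre} fixes the conventions, and Section \ref{secalpha} proves what we need about $\alpha$-induction. The two theorems are proved in Sections \ref{secfrob} and \ref{seccenter}.

\section{Preliminaries}
\label{secpre}

\subsection{Equivariantly braided fusion categories}

We fix a field $k$, a group $G$ and a \emph{split $G$-braided fusion category} $\calc$ over $k$. Thus $\calc=\bigoplus_g\calc_g$ is a pivotal $G$-graded fusion category whose simple objects have endomorphism algebra $k$. It carries a pivotal action $\lambda\mapsto{}^g\lambda$ with ${}^g\calc_{g'}\subset\calc_{gg'g^{-1}}$, and natural isomorphisms $b_{\lambda,\mu}:\lambda\mu\to{}^g\mu\,\lambda$ for $\lambda\in\calc_g$. These are preserved by the action and satisfy
\begin{equation}
\label{hex}
b_{\lambda'\lambda,\mu}=(b_{\lambda',{}^g\mu}\otimes1)(1\otimes b_{\lambda,\mu}),\qquad
b_{\lambda,\mu\mu'}=(1\otimes b_{\lambda,\mu'})(b_{\lambda,\mu}\otimes1).
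\end{equation}
Juxtaposition means tensor product for objects and composition for morphisms. We write $1$ for identity morphisms and $\one$ for the unit object, and we suppress coherence isomorphisms \cite{Gal}.

The duality morphisms are $\ev_\lambda:\lambda^\vee\lambda\to\one$, $\coev_\lambda:\one\to\lambda\lambda^\vee$, $\ev'_\lambda:\lambda\lambda^\vee\to\one$ and $\coev'_\lambda:\one\to\lambda^\vee\lambda$. We put $\tr(f)\coloneqq\ev'_\lambda(f\otimes1)\coev_\lambda$ and $d_\lambda\coloneqq\tr(1_\lambda)$. The category is \emph{spherical} if closing on the left gives the same trace. Simple objects have nonzero dimension \cite[Proposition 4.8.4]{EGNO}, so $\tr(f'f)$ pairs $\hom(\mu,\lambda)$ and $\hom(\lambda,\mu)$ perfectly.

An \emph{equivariant object} is an object $Y$ with isomorphisms $z_g:{}^gY\to Y$ such that $z_{gg'}=z_g\,{}^gz_{g'}$. For such $Y$, put $c_{X,Y}\coloneqq(z_g\otimes1)b_{X,Y}:XY\to YX$ if $X$ has degree $g$, and extend additively in $X$. This is natural for all morphisms in $X$ and for equivariant morphisms in $Y$. The axioms for $b$ and $z$ give
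\begin{equation}
\label{chex}
\begin{gathered}
c_{XX',Y}=(c_{X,Y}\otimes1)(1\otimes c_{X',Y}),\qquad c_{X,YY'}=(1\otimes c_{X,Y'})(c_{X,Y}\otimes1),\\
(z_g\otimes1)\,{}^gc_{X,Y}=c_{{}^gX,Y}(1\otimes z_g).
\end{gathered}
\end{equation}
In particular, $c$ is an ordinary braiding on the category of equivariant objects.

\subsection{Equivariant Frobenius algebras}

For a Frobenius algebra with structure maps $m,\eta,\Delta,\varepsilon$ we write $\kappa\coloneqq\varepsilon m$. We use the following standard fact \cite[Proposition 8]{FS}. If $(\theta,m,\eta)$ is an algebra in a rigid monoidal category and $\varepsilon:\theta\to\one$ makes $\kappa$ nondegenerate, then there is a coproduct $\Delta$ for which $\theta$ is a Frobenius algebra with counit $\varepsilon$. It is determined by
\begin{equation}
\label{frob}
(1\otimes\kappa)(\Delta\otimes1)=m.
\end{equation}
A Frobenius algebra is \emph{$G$-equivariant} if it is an equivariant object and its four structure maps are equivariant.

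From now on $A$ is a $G$-equivariant Frobenius algebra in $\calc$ with the following properties.
\begin{itemize}
\item It is \emph{neutral}: it has trivial degree.
\item It is \emph{symmetric}: $\kappa_A$ and $\Delta_A\eta_A$ serve as duality morphisms on both sides, so they compute both partial traces over $A$.
\item It is \emph{special}, normalized by $m_A\Delta_A=1$ and $\varepsilon_A\eta_A=d_A\neq0$.
\item It is \emph{simple}: its bimodule endomorphisms are scalars.
\end{itemize}

In a ${}^*$-fusion category we use standard duals. A \emph{Q-system} $(\theta,w,x)$ consists of an object and two isometries such that $(\theta,x^*,\sqrt{d_\theta}\,w,x,\sqrt{d_\theta}\,w^*)$ is a Frobenius algebra \cite{Reh}. For a $G$-equivariant Q-system, the $z_g$ are required to be unitary. By \emph{the unitary case} we mean that $\calc$ is a ${}^*$-fusion category, the action commutes with ${}^*$, the $G$-braiding is unitary, and $A$ is a $G$-equivariant Q-system.

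\section{Equivariant $\alpha$-induction}
\label{secalpha}

This section recalls the induced bimodules \cite{Ost}\cite[Section 3.2]{Oik} and shows that the trace pairs their intertwiner spaces perfectly.

Put $c^+_\lambda\coloneqq c_{\lambda,A}$ and $c^-_\lambda\coloneqq b_{A,\lambda}^{-1}$. We omit the sign in statements valid for both. The isomorphisms $c_\lambda:\lambda A\to A\lambda$ are natural in $\lambda$, the structure maps of $A$ slide through them, and
\begin{equation}
\label{cA}
c_{\lambda\lambda'}=(c_\lambda\otimes1)(1\otimes c_{\lambda'}),\qquad (z^A_g\otimes1)\,{}^gc_\lambda=c_{{}^g\lambda}(1\otimes z_g^A).
\end{equation}
Transporting $1_\lambda\otimes m_A$ and $1_\lambda\otimes\Delta_A$ along $c_\lambda$ gives
\[
\rho_\lambda\coloneqq(m_A\otimes1)(1\otimes c_\lambda):A\lambda A\to A\lambda,\qquad
\delta_\lambda\coloneqq(1\otimes c_\lambda^{-1})(\Delta_A\otimes1):A\lambda\to A\lambda A.
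\]
The bimodule $\alpha^\pm(\lambda)$ is the free left module $A\lambda$ with right action $\rho^\pm_\lambda$, and $\alpha^\pm(f)\coloneqq1_A\otimes f$. By the axioms for $A$, both $\rho$ and $\delta$ are bimodule maps when $A$ acts on the outer factors of $A\lambda A$, and
\begin{equation}
\label{rhodelta}
\rho\delta=1,\qquad \delta=(\rho\otimes1)(1\otimes\Delta_A\eta_A),\qquad \rho=(1\otimes\kappa_A)(\delta\otimes1).
\end{equation}
Hence a morphism intertwines the $\rho$'s if and only if it intertwines the $\delta$'s. Likewise, the left module maps are the morphisms intertwining $\Delta_A\otimes1$.

The tensor product $M\otimes_AN$ of bimodules is the image of the natural idempotent on $MN$ in which the two legs of $\Delta_A\eta_A$ act on $M$ and $N$. On $\alpha(\lambda)\alpha(\lambda')$ this idempotent is $\delta_\lambda\rho_\lambda\otimes1_{\lambda'}$, so its image is $A\lambda\lambda'$. By \eqref{cA} and associativity,
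\[
(\rho_\lambda\otimes1)(1\otimes\rho_{\lambda'})=\rho_{\lambda\lambda'}(\rho_\lambda\otimes1).
\]
This says that the identifications $\alpha(\lambda)\otimes_A\alpha(\lambda')=\alpha(\lambda\lambda')$ respect the right actions, and also that they are associative. So $\alpha^\pm$ are tensor functors. For bimodule maps $\phi,\phi'$ whose sources have one common sign and whose targets have one common sign, we get $\phi\otimes_A\phi'=(\rho\otimes1)(\phi\otimes\phi')(\delta\otimes1)$. Naturality of the idempotent gives
\begin{equation}
\label{tensorA}
(\phi\otimes_A\phi')(\rho\otimes1)=(\rho\otimes1)(\phi\otimes\phi'),\qquad
(\delta\otimes1)(\phi\otimes_A\phi')=(\phi\otimes\phi')(\delta\otimes1).
\end{equation}

We denote the two spaces of bimodule maps by
\[
H(\lambda,\mu)\coloneqq\hom(\alpha^+(\lambda),\alpha^-(\mu)),\qquad K(\lambda,\mu)\coloneqq\hom(\alpha^-(\mu),\alpha^+(\lambda)).
\]
The trace of a bimodule endomorphism, written $\tr$ in the formulas of \cite{Oik}, is $\tr_A\coloneqq d_A^{-1}\tr$. The group acts on maps between induced bimodules by
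\[
g\cdot\phi\coloneqq(z_g^A\otimes1)\,{}^g\phi\,(z_g^A\otimes1)^{-1}.
\]
By \eqref{cA}, $z_g^A$ transports ${}^g\rho_\lambda$ and ${}^g\delta_\lambda$ to $\rho_{{}^g\lambda}$ and $\delta_{{}^g\lambda}$. Thus this action preserves bimodule maps, composition, $\otimes_A$ and $\tr_A$, and $g\cdot\alpha(f)=\alpha({}^gf)$. In the unitary case $\delta=\rho^*$ and $\Delta_A=m_A^*$, so $\phi\mapsto\phi^*$ exchanges $H$ and $K$ and preserves $\otimes_A$.

\begin{lem}
\label{lemtrace}
(i) Every bimodule endomorphism $t$ of $\alpha(\lambda)$ satisfies
\[
\alpha(\ev'_\lambda)(t\otimes_A1)\alpha(\coev_\lambda)=\tr_A(t)1_A.
\]
If $\calc$ is spherical, then also $\alpha(\ev_\lambda)(1\otimes_At)\alpha(\coev'_\lambda)=\tr_A(t)1_A$.

(ii) The pairing $\tr_A(\psi\phi)$ of $\psi\in K(\lambda,\mu)$ and $\phi\in H(\lambda,\mu)$ is perfect.

\begin{proof}
(i) Both left-hand sides are scalars because $A$ is simple. By \eqref{tensorA} we have $t\otimes_A1=t\otimes1_{\lambda^\vee}$. So the first is the right partial trace of $t$ over $\lambda$, and applying $\tr$ determines the scalar. Conjugation by the isomorphisms $c$ turns $\alpha(f)$ into $f\otimes1_A$ and, by \eqref{tensorA} and \eqref{cA}, turns $1\otimes_At$ into $1_{\lambda^\vee}\otimes c_\lambda^{-1}tc_\lambda$. So the second is the left partial trace of $c_\lambda^{-1}tc_\lambda$ over $\lambda$, and we conclude in the same way.

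(ii) The category of bimodules is semisimple, since a splitting in $\calc$ can be averaged over both actions of the special Frobenius algebra $A$. Its unit $A$ is simple. If $\phi\neq0$, then $(\phi\otimes_A1)\alpha^+(\coev_\lambda)$ is a nonzero bimodule map out of $A$, so it has a left inverse. By duality this inverse is $\alpha^+(\ev'_\lambda)(\psi\otimes_A1)$ for some $\psi\in K(\lambda,\mu)$, and (i) gives $\tr_A(\psi\phi)=1$. Exchanging the signs gives nondegeneracy in $\psi$.
\end{proof}
\end{lem}

\section{Equivariant $\alpha$-induction Frobenius algebras}
\label{secfrob}

We first describe the ambient category. We then construct a Frobenius algebra from $H$ and $K$ (Proposition \ref{propmain}) and read off its matrix coefficients (Theorem \ref{thm1}).

\subsection{Pure objects of the neutral double}

The \emph{reverse} $\calc^\rev$ is $\calc$ with the same action, the grading $\calc^\rev_g=\calc_{g^{-1}}$, the product $X\otimes^\rev Y={}^gX\,Y$ for $Y\in\calc_g$, and the $G$-braiding $b^\rev_{X,Y}=b_{Y,X}^{-1}$. The \emph{neutral double} is the $G$-braided category $D(\calc)=\bigoplus_g\calc_g\boxtimes\calc^\rev_g$ with the diagonal action \cite[Definition 4.7]{Oik}.

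For $\lambda$ and $\mu$ of the same degree, we call $[\lambda,\mu]\coloneqq\lambda\boxtimes\mu^\vee$ a \emph{pure} object. The space of morphisms $[\lambda,\mu]\to[\lambda',\mu']$ is $\hom(\lambda,\lambda')\otimes_k\hom(\mu',\mu)$. It is spanned by the morphisms $[f,h]\coloneqq f\boxtimes h^\vee$, which compose by $[f',h'][f,h]=[f'f,hh']$. We identify $[\lambda\lambda',\mu\mu']$ with $[\lambda,\mu][\lambda',\mu']$ by means of
\[
j_{\mu,\mu'}\coloneqq b_{\mu'^\vee,\mu^\vee}:(\mu\mu')^\vee=\mu'^\vee\mu^\vee\to\mu^\vee\otimes^\rev\mu'^\vee.
\]
This turns the transpose of a morphism $h$ between tensor products into $jh^\vee j^{-1}$, which is the conjugate $\overline h$ drawn in \cite[Definition 4.10]{Oik}. In the unitary case $j$ is unitary and $[f,h]^*=[f^*,h^*]$.

\begin{lem}
\label{lempure}
These identifications are associative, and
\[
[f,h]\otimes[f',h']=[f\otimes f',h\otimes h'],\qquad {}^g[f,h]=[{}^gf,{}^gh],\qquad
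b_{[\lambda,\mu],[\lambda',\mu']}=[b_{\lambda,\lambda'},b_{\mu,\mu'}^{-1}].
\]

\begin{proof}
The two composites $WYX\to X\otimes^\rev Y\otimes^\rev W$ of $j$'s both equal $b_{W,X\otimes^\rev Y}(1\otimes b_{Y,X})$, one by naturality and the other by \eqref{hex}. The first two formulas hold because $b$ is natural and preserved by the action.

Let $\mu\in\calc_g$. By \eqref{hex} and naturality, $\ev_{\mu\mu'}(b_{\mu^\vee,{}^g\mu'^\vee}\otimes1)$ and $\ev_{{}^g\mu'\mu}(1\otimes b_{\mu,\mu'})$ both become $\ev_\mu\otimes\ev_{\mu'}$ when precomposed with the isomorphism $1\otimes b_{\mu,\mu'^\vee}\otimes1$. So they are equal, that is, $b_{\mu,\mu'}^\vee=j_{{}^g\mu',\mu}$. The conjugate of $b_{\mu,\mu'}^{-1}$ is therefore $j_{\mu,\mu'}^{-1}=b^\rev_{\mu^\vee,\mu'^\vee}$.
\end{proof}
\end{lem}

For $X=[\lambda,\mu]$, put $X^\vee\coloneqq[\lambda^\vee,\mu^\vee]$ and
\[
\coev_X\coloneqq[\coev_\lambda,\ev'_\mu],\qquad \ev'_X\coloneqq[\ev'_\lambda,\coev_\mu],\qquad \coev'_X\coloneqq[\coev'_\lambda,\ev_\mu].
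\]
The last two satisfy the zigzag identities. For an endomorphism $F$ of $X$ we put $\tr(F)\coloneqq\ev'_X(F\otimes1)\coev_X$. Then $\tr[f,h]=\tr(f)\tr(h)$, so this trace is cyclic and gives perfect pairings.

Every object of $D(\calc)$ is a direct sum of pure objects. The Yoneda lemma may therefore be applied with pure test objects only. In particular, a morphism $UU'\to V$ is the same as a family of bilinear maps $\hom(X,U)\times\hom(X',U')\to\hom(XX',V)$ natural in pure $X$ and $X'$.

\subsection{The algebra representing the intertwiners}

For $X=[\lambda,\mu]$ write $H(X)=H(\lambda,\mu)$ and $K(X)=K(\lambda,\mu)$. Composition with $\alpha^+(f)$ and $\alpha^-(h)$ makes $H$ a contravariant and $K$ a covariant linear functor on pure objects.

Choose a set $I\ni\one$ of representatives of the simple objects of $\calc$. For $\lambda_1,\lambda_2\in I$ of the same degree, choose a basis $\{\phi_L\}$ of $H(\lambda_1,\lambda_2)$, indexed by $L=(\lambda_1,\lambda_2,l)$. For $O\coloneqq(\one,\one,1)$ we take $\phi_O=1_A$. Let $\{\tilde\phi_L\}\subset K(\lambda_1,\lambda_2)$ be the dual basis for the pairing $d_{\lambda_1}^{-1}\tr_A(\psi\phi)$. Put
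\[
\theta\coloneqq\bigoplus_LX_L,\qquad X_L\coloneqq[\lambda_1,\lambda_2],
\]
with inclusions $i_L$ and projections $p_L$. If $\calc$ is spherical, the dimension of $\theta$ is $d_\theta=\sum_Ld_{\lambda_1}d_{\lambda_2}$.

The natural map $\hom(X,\theta)\to H(X)$, $F\mapsto\sum_LH(p_LF)(\phi_L)$, is bijective for simple $X$, and hence for all pure $X$ by semisimplicity. Let $\iota:H(X)\to\hom(X,\theta)$ be its inverse. By Lemma \ref{lemtrace}(ii), there is a unique bijection $\pi:K(X)\to\hom(\theta,X)$ with
\begin{equation}
\label{pairing}
\tr(\pi(\psi)\iota(\phi))=\tr_A(\psi\phi).
\end{equation}
It is natural because both traces are cyclic. Explicitly,
\begin{equation}
\label{nat}
\iota(\phi)[f,h]=\iota(\alpha^-(h)\phi\alpha^+(f)),\qquad [f,h]\pi(\psi)=\pi(\alpha^+(f)\psi\alpha^-(h)).
\end{equation}
Since $\tr(1_{X_L})=d_{\lambda_1}d_{\lambda_2}$, we have
\begin{equation}
\label{ip}
i_L=\iota(\phi_L),\qquad p_L=d_{\lambda_2}\pi(\tilde\phi_L).
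\end{equation}

\begin{prop}
\label{propmain}
The object $\theta$ has a unique structure of a $G$-equivariant Frobenius algebra such that
\begin{align}
m(\iota(\phi)\otimes\iota(\phi'))&=\iota(\phi\otimes_A\phi'),&\eta&=\iota(1_A),&z_g\,{}^g\iota(\phi)&=\iota(g\cdot\phi),\label{alg}\\
(\pi(\psi)\otimes\pi(\psi'))\Delta&=\pi(\psi\otimes_A\psi'),&\varepsilon&=\pi(1_A),&\pi(g\cdot\psi)z_g&={}^g\pi(\psi).\label{coalg}
\end{align}
If $\calc$ is spherical, then $m\Delta=d_\theta1_\theta$.

\begin{proof}
By the Yoneda lemma, \eqref{alg} defines $m$, $\eta$ and isomorphisms $z_g$. They form a $G$-equivariant algebra, because $\otimes_A$ is associative and unital and is preserved by the action $\phi\mapsto g\cdot\phi$. The last identity of \eqref{coalg} follows from \eqref{pairing} and the invariance of the traces. In particular, $\varepsilon\coloneqq\pi(1_A)$ is equivariant.

We compute $\kappa=\varepsilon m$. For $X=[\lambda,\mu]$, duality of bimodules gives a bijection $K(X)\to H(X^\vee)$, $\psi\mapsto\psi^t$, characterized by either of
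\[
\alpha^-(\ev'_\mu)(1\otimes_A\psi^t)=\alpha^+(\ev'_\lambda)(\psi\otimes_A1),\qquad
(\psi^t\otimes_A1)\alpha^+(\coev'_\lambda)=(1\otimes_A\psi)\alpha^-(\coev'_\mu).
\]
We claim that
\begin{equation}
\label{kappa}
\kappa(1\otimes\iota(\psi^t))=\ev'_X(\pi(\psi)\otimes1).
\end{equation}
The left-hand side is $\ev'_X(F\otimes1)$ for a unique $F:\theta\to X$. For $\phi\in H(X)$, equations \eqref{alg} and \eqref{nat} and Lemma \ref{lemtrace}(i) give
\[
\tr(F\iota(\phi))=\kappa(\iota(\phi)\otimes\iota(\psi^t))\coev_X
=\varepsilon\,\iota\big(\alpha^-(\ev'_\mu)(\phi\otimes_A\psi^t)\alpha^+(\coev_\lambda)\big)=\tr_A(\psi\phi).
\]
So $F=\pi(\psi)$, which proves the claim.

By \eqref{kappa}, $\kappa$ induces a bijection $\hom(X^\vee,\theta)\to\hom(\theta X^\vee,\one)$ for every pure $X$, so it is nondegenerate. Thus $\theta$ is a Frobenius algebra with coproduct determined by \eqref{frob}, and $\Delta$ is equivariant because $m$ and $\varepsilon$ are. From \eqref{frob} and associativity we get
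\[
\kappa(1\otimes\kappa\otimes1)(\Delta\otimes1\otimes1)=\kappa(1\otimes m).
\]
Precompose with $1\otimes\iota(\psi'^t)\otimes\iota(\psi^t)$, where $\psi'\in K(X')$. Using \eqref{kappa} and $\psi'^t\otimes_A\psi^t=(\psi\otimes_A\psi')^t$, we obtain
\[
\ev'_{XX'}\big((\pi(\psi)\otimes\pi(\psi'))\Delta\otimes1\big)=\ev'_{XX'}\big(\pi(\psi\otimes_A\psi')\otimes1\big).
\]
This is the first identity of \eqref{coalg}.

Finally, let $\calc$ be spherical and put $\gamma\coloneqq\sum_Ld_{\lambda_2}(\iota(\tilde\phi_L^t)\otimes\iota(\phi_L))\coev'_{X_L}$. By \eqref{kappa} and \eqref{ip}, $(\kappa\otimes1)(1\otimes\gamma)=\sum_Li_Lp_L=1$, so $\gamma=\Delta\eta$. The second characterization of $\psi^t$ and Lemma \ref{lemtrace}(i) give
\[
m\Delta\eta=\sum_Ld_{\lambda_2}\,\iota\big(\alpha^-(\ev_{\lambda_2})(1\otimes_A\phi_L\tilde\phi_L)\alpha^-(\coev'_{\lambda_2})\big)=\sum_Ld_{\lambda_2}d_{\lambda_1}\eta=d_\theta\eta.
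\]
Since $m\Delta$ is a $\theta$-module map, it equals $d_\theta1_\theta$.
\end{proof}
\end{prop}

We now state the formulas by which $\Theta^G_\alpha(A)$ is defined in \cite{Oik}. Let $M=(\mu_1,\mu_2,\cdot)$ and $N=(\nu_1,\nu_2,\cdot)$ be further indices. For $a=1,2$, let $e_a$ run over a basis of $\hom(\nu_a,\lambda_a\mu_a)$, with dual basis $\tilde e_a$ under composition. Choose isomorphisms $u_a:{}^g\lambda_a\to\lambda_a'\in I$, and let $L'=(\lambda_1',\lambda_2',\cdot)$. The unit is $i_O$, the counit is $p_O$, and
\begin{align}
p_Nm(i_L\otimes i_M)&=\frac1{d_{\nu_1}}\sum_{e_1,e_2}\tr_A\big(\tilde\phi_N\alpha^-(\tilde e_2)(\phi_L\otimes_A\phi_M)\alpha^+(e_1)\big)\,[\tilde e_1,e_2],\label{fm}\\
(p_L\otimes p_M)\Delta i_N&=\frac{d_{\lambda_2}d_{\mu_2}}{d_{\nu_1}d_{\nu_2}}\sum_{e_1,e_2}\tr_A\big(\alpha^+(\tilde e_1)(\tilde\phi_L\otimes_A\tilde\phi_M)\alpha^-(e_2)\phi_N\big)\,[e_1,\tilde e_2],\label{fd}\\
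p_{L'}z_g\,{}^gi_L&=\frac1{d_{\lambda_1}}\tr_A\big(\tilde\phi_{L'}\alpha^-(u_2)(g\cdot\phi_L)\alpha^+(u_1^{-1})\big)\,[u_1,u_2^{-1}].\label{fz}
\end{align}
In the unitary case one takes orthonormal bases (so $\tilde\phi_L=\phi_L^*$), unitary $u_a$, and isometries $v_L:X_L\to\theta$ with $\sum_Lv_Lv_L^*=1$. One puts $w\coloneqq v_O$. The component $(v_L\otimes v_M)^*xv_N$ of $x$ is defined as $(d_{\nu_2}/d_\theta d_{\lambda_2}d_{\mu_2})^{1/2}$ times the right-hand side of \eqref{fd}, and $v_{L'}^*z_g\,{}^gv_L$ as the right-hand side of \eqref{fz}.

\begin{rem}
\label{remnorm}
In \cite{Oik} the counit is written as $d_\theta p_O$, which belongs to the rescaled coproduct $\Delta/d_\theta$. Setting $L=O$ in \eqref{fd} shows that the counit of $\Delta$ itself must be $p_O$. We use the coproduct \eqref{fd} throughout, as do the computations in \cite{Oik}.
\end{rem}

\begin{thm}[{\cite[Theorem 4.15]{Oik}}]
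\label{thm1}
For $\calc$ and $A$ as in Section \ref{secpre}, the following hold.
\begin{enumerate}
\item[(i)] Formulas \eqref{fm}--\eqref{fz} define a $G$-equivariant Frobenius algebra $\Theta^G_\alpha(A)$ in $D(\calc)$. It satisfies $m\Delta=d_\theta1_\theta$ if $\calc$ is spherical.
\item[(ii)] In the unitary case, $(\theta,w,x,z)$ is a $G$-equivariant Q-system.
\item[(iii)] These structures do not depend on the $e_a$ and $u_a$. Up to isomorphism, unitary in (ii), they do not depend on $I$, the duals, the direct sum or the $\phi_L$.
\end{enumerate}

\begin{proof}
(i) We check that the structure of Proposition \ref{propmain} has these components. By \eqref{ip}, $\eta=i_O$ and $\varepsilon=p_O$, and the three left-hand sides are
\[
p_N\iota(\phi_L\otimes_A\phi_M),\qquad d_{\lambda_2}d_{\mu_2}\,\pi(\tilde\phi_L\otimes_A\tilde\phi_M)i_N,\qquad p_{L'}\iota(g\cdot\phi_L).
\]
The morphisms $[e_1,\tilde e_2]:X_N\to X_LX_M$ and $[\tilde e_1,e_2]:X_LX_M\to X_N$ form dual bases. So the coefficients are found by composing with $[e_1,\tilde e_2]$, $[\tilde e_1,e_2]$ and $[u_1^{-1},u_2]$ respectively. They have the stated values by \eqref{nat}, because on the simple object $X_N$ equation \eqref{pairing} reads
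\[
p_N\iota(\phi)=\frac{\tr_A(\tilde\phi_N\phi)}{d_{\nu_1}},\qquad \pi(\psi)i_N=\frac{\tr_A(\psi\phi_N)}{d_{\nu_1}d_{\nu_2}}.
\]

(ii) Apply (i) with $i_L=d_{\lambda_2}^{-1/2}v_L$ and $p_L=d_{\lambda_2}^{1/2}v_L^*$. Then $w=\eta$, $x=d_\theta^{-1/2}\Delta$, and the two definitions of $z$ agree. Moreover,
\begin{equation}
\label{star}
\iota(\phi)^*=\pi(\phi^*).
\end{equation}
This holds for $\phi=\phi_L$ by \eqref{ip}, and then for all $\phi$ by \eqref{nat}. Comparing the adjoint of \eqref{alg} with \eqref{coalg} gives $m^*=\Delta$, $\eta^*=\varepsilon$ and $z_g^*=z_g^{-1}$. As $m\Delta=d_\theta1_\theta$, we obtain a $G$-equivariant Q-system.

(iii) The $e_a$ and $u_a$ do not occur in \eqref{alg} and \eqref{coalg}. The other choices only replace $(\theta,\iota)$ by another object $(\theta',\iota')$ representing $H$. The isomorphism $U:\theta\to\theta'$ with $U\iota(\phi)=\iota'(\phi)$ satisfies $\pi'(\psi)U=\pi(\psi)$ by \eqref{pairing}, so it preserves all the structure. In case (ii), \eqref{star} gives $U^*=U^{-1}$.
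\end{proof}
\end{thm}

\section{Equivariant full centers}
\label{seccenter}

Throughout this section $\calc$ is spherical and $\dim\calc=\sum_{\mu\in I}d_\mu^2$ is nonzero. We simplify the idempotent that defines the full center (Lemma \ref{lemP}) and then split it through $\theta$ (Theorem \ref{thm2}).

\subsection{The left central idempotent}

Let $R\coloneqq\Theta^G_\alpha(\one)=\bigoplus_{\mu\in I}[\mu,\mu]$ be the equivariant Longo--Rehren algebra. For the algebra $\one$, both induction functors are the identity. So for homogeneous $\mu$ we have morphisms $\iota_\mu\coloneqq\iota(1_\mu):[\mu,\mu]\to R$ and $\pi_\mu\coloneqq\pi(1_\mu):R\to[\mu,\mu]$. Proposition \ref{propmain} gives $m_R\Delta_R=\dim\calc$ and
\begin{equation}
\label{LR}
m_R(\iota_\mu\otimes\iota_{\mu'})=\iota_{\mu\mu'},\quad (\pi_\mu\otimes\pi_{\mu'})\Delta_R=\pi_{\mu\mu'},\quad
z_g^R\,{}^g\iota_\mu=\iota_{{}^g\mu},\quad \pi_{{}^g\mu}z^R_g={}^g\pi_\mu.
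\end{equation}
By \eqref{nat}, every $h:\mu'\to\mu$ satisfies
\begin{equation}
\label{dinat}
\iota_{\mu'}[1,h]=\iota_\mu[h,1],\qquad [1,h]\pi_\mu=[h,1]\pi_{\mu'}.
\end{equation}

We regard $A$ as the algebra $[A,\one]$ in $D(\calc)$ and equip $B\coloneqq AR$ with
\[
m_B\coloneqq(m_A\otimes m_R)(1\otimes c_{A,R}^{-1}\otimes1),\qquad \Delta_B\coloneqq(1\otimes c_{A,R}\otimes1)(\Delta_A\otimes\Delta_R).
\]
The maps $\eta_B$, $\varepsilon_B$ and $z^B_g$ are the tensor products of those of $A$ and $R$. Since $A$ is neutral, $c_{A,R}=b_{A,R}$, so $\iota_\mu$ and $\pi_\mu$ slide through this crossing. For $X=[\lambda,\mu]$, Lemma \ref{lempure} gives
\begin{equation}
\label{cross}
c_{X,A}=[c^+_\lambda,1],\qquad b_{A,X}^{-1}=[c^-_\lambda,1].
\end{equation}

\begin{defi}[{\cite[Section 5.1]{Oik}}]
The \emph{left central idempotent} of $B$ is
\[
P\coloneqq\frac1{\dim\calc}(\kappa_B\otimes1_B)(1_B\otimes c_{B,B})(\Delta_B\otimes1_B)\Delta_B,
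\]
where the prefactor accounts for $m_B\Delta_B=\dim\calc$. Let $s:Z\to B$ and $r:B\to Z$ satisfy $rs=1$ and $sr=P$, and let $\zeta\in k^\times$. The \emph{$G$-equivariant full center} of $A$ is
\[
Z^G(A)_\zeta\coloneqq\big(Z,\ rm_B(s\otimes s),\ r\eta_B,\ \zeta(r\otimes r)\Delta_Bs,\ \zeta^{-1}\varepsilon_Bs,\ rz_g^B\,{}^gs\big).
\]
In the unitary case, the corresponding Q-system is obtained by taking $r=s^*$ and rescaling the unit and coproduct by positive numbers to isometries.
\end{defi}

Two splittings $(s,r)$ and $(s',r')$ give isomorphic tuples, by $r's$. We do not need to know beforehand that $P$ is idempotent or that the tuple is a Frobenius algebra, since both facts follow from the proof of Theorem \ref{thm2}.

\begin{lem}
\label{lemP}
With $\delta_R\coloneqq(1_A\otimes c_{A,R})(\Delta_A\otimes1_R):B\to BA$, we have
\[
P=(\kappa_A\otimes1_B)(1_A\otimes c_{B,A})(\Delta_A\otimes1_{RA})\delta_R.
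\]

\begin{proof}
First, $c_{R,R}\Delta_R=\Delta_R$. Indeed, for $\mu\in\calc_g$ and homogeneous $\mu'$, Lemma \ref{lempure}, \eqref{LR} and \eqref{dinat} give
\[
(\pi_{{}^g\mu'}\otimes\pi_\mu)c_{R,R}\Delta_R=[b_{\mu,\mu'},b_{\mu,\mu'}^{-1}]\pi_{\mu\mu'}=\pi_{{}^g\mu'\mu}=(\pi_{{}^g\mu'}\otimes\pi_\mu)\Delta_R.
\]

Next, by naturality and \eqref{chex},
\begin{gather*}
c_{B,B}=(c_{A,R}^{-1}\otimes1_B)(1_R\otimes c_{B,A})(c_{B,R}\otimes1_A)(1_B\otimes c_{A,R}),\\
\kappa_B(1_B\otimes c_{A,R}^{-1})=\kappa_A(1_A\otimes\kappa_R\otimes1_A),\qquad
(1_B\otimes c_{A,R})\Delta_B=(1_A\otimes\Delta_R\otimes1_A)\delta_R.
\end{gather*}
In each identity of the second line, two crossings combine into $c_{A,RR}$ or its inverse, through which $\kappa_R$ or $\Delta_R$ slides. Substituting into the definition of $P$ gives
\begin{gather*}
(\dim\calc)\,P=(\kappa_A\otimes1_B)(1_A\otimes c_{B,A})(T\otimes1_A)\delta_R,\\
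T\coloneqq(1_A\otimes\kappa_R\otimes1_B)(1_B\otimes c_{B,R})(\Delta_B\otimes1_R)(1_A\otimes\Delta_R).
\end{gather*}
In $T$, expand $c_{B,R}=(c_{A,R}\otimes1_R)(1_A\otimes c_{R,R})$. The crossing $c_{R,R}$ disappears by coassociativity and the first step. The two remaining crossings form $c_{A,RR}$, which is absorbed by $\kappa_R$. Hence
\[
T=\Delta_A\otimes\big((\kappa_R\Delta_R\otimes1_R)\Delta_R\big)=(\dim\calc)\,\Delta_A\otimes1_R.\qedhere
\]
\end{proof}
\end{lem}

\subsection{The full center as the $\alpha$-induction algebra}

Here we recognize $P$ as an averaging operator. Let $X=[\lambda,\mu]$. For \emph{left} module maps $\phi:A\lambda\to A\mu$ and $\psi:A\mu\to A\lambda$, put $\phi_\eta\coloneqq\phi(\eta_A\otimes1)$ and $\psi^\varepsilon\coloneqq(\varepsilon_A\otimes1)\psi$, and define
\[
\iota_B(\phi)\coloneqq(1_A\otimes\iota_\mu)[\phi_\eta,1]:X\to B,\qquad
\pi_B(\psi)\coloneqq[\psi^\varepsilon,1](1_A\otimes\pi_\mu):B\to X.
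\]
Both are natural in $X$ by \eqref{dinat}. The map $\psi\mapsto\psi^\varepsilon$ is a bijection onto $\hom(A\mu,\lambda)$, with inverse given by $\psi=(1_A\otimes\psi^\varepsilon)(\Delta_A\otimes1)$. Since $B=\bigoplus_{\nu\in I}[A\nu,\nu]$, every morphism from $B$ to a simple $X$ is of the form $\pi_B(\psi)$.

\begin{lem}
\label{lemE}
Let $X=[\lambda,\mu]$ be simple and let $\psi:A\mu\to A\lambda$ be a left module map. Then $E(\psi)\coloneqq\rho^+_\lambda(\psi\otimes1_A)\delta^-_\mu$ lies in $K(X)$, and for all $\phi\in H(X)$ we have
\[
\pi_B(\psi)P=\pi_B(E(\psi)),\qquad \tr(\pi_B(\psi)\iota_B(\phi))=\tr(\psi\phi)=\tr(E(\psi)\phi).
\]

\begin{proof}
The morphism $E(\psi)$ is a composite of three bimodule maps. In the formula of Lemma \ref{lemP}, slide $\pi_B(\psi)$ through $c_{B,A}$ and then $\pi_\mu$ through $c_{A,R}$. By \eqref{cross} and $\psi=(1_A\otimes\psi^\varepsilon)(\Delta_A\otimes1)$, the result is
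\[
\pi_B(\psi)P=\big[(\kappa_A\otimes1)(1\otimes c^+_\lambda)(\psi\otimes1_A)\delta^-_\mu,\,1\big](1_A\otimes\pi_\mu)=\pi_B(E(\psi)).
\]

As $\mu$ is simple, \eqref{pairing} gives $\pi_\mu\iota_\mu=d_\mu^{-1}$, so $\tr(\pi_B(\psi)\iota_B(\phi))=\tr(\psi^\varepsilon\phi_\eta)$. The left module map $t\coloneqq\psi\phi$ intertwines $\Delta_A\otimes1$. Its left partial trace over $A$ is therefore
\[
(\kappa_A\otimes1)(1\otimes t)(\Delta_A\eta_A\otimes1)=(\kappa_A\Delta_A\otimes1)\,t\,(\eta_A\otimes1)=\psi^\varepsilon\phi_\eta,
\]
and $\tr(\psi^\varepsilon\phi_\eta)=\tr(t)$ by sphericality.

Finally, $\phi$ intertwines the $\delta$'s, so
\[
\tr(E(\psi)\phi)=\tr(\rho^+_\lambda(t\otimes1_A)\delta^+_\lambda)=\tr((t\otimes1_A)\delta^+_\lambda\rho^+_\lambda).
\]
This equals $\tr(t)$, because by \eqref{rhodelta} the right partial trace of $\delta\rho$ over $A$ is $\rho\delta=1$.
\end{proof}
\end{lem}

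\begin{thm}[{\cite[Theorem 5.25]{Oik}}]
\label{thm2}
Let $\calc$ and $A$ be as in Section \ref{secpre}, with $\calc$ spherical and $\dim\calc\neq0$. Then $Z^G(A)_{d_A}\cong\Theta^G_\alpha(A)$ as $G$-equivariant Frobenius algebras. In the unitary case, the corresponding $G$-equivariant Q-systems are unitarily isomorphic.

\begin{proof}
Bimodule maps are left module maps, so the Yoneda lemma defines $s:\theta\to B$ and $r:B\to\theta$ by
\[
s\,\iota(\phi)=\iota_B(\phi),\qquad \pi(\psi)\,r=d_A^{-1}\pi_B(\psi)\qquad(\phi\in H(X),\ \psi\in K(X)).
\]
We show that they split $P$, by testing on simple $X$ and using Lemma \ref{lemE}. For $\phi\in H(X)$ and $\psi\in K(X)$,
\[
\tr(\pi(\psi)\,rs\,\iota(\phi))=d_A^{-1}\tr(\psi\phi)=\tr(\pi(\psi)\iota(\phi)),
\]
so $rs=1$. For $\phi\in H(X)$ and any left module map $\psi$,
\[
\tr(\pi_B(\psi)\,s\,\iota(\phi))=\tr(E(\psi)\phi)=d_A\tr(\pi(E(\psi))\iota(\phi)),
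\]
so $\pi_B(\psi)s=d_A\pi(E(\psi))$. Consequently $\pi_B(\psi)sr=\pi_B(E(\psi))=\pi_B(\psi)P$, and $sr=P$.

Now let $X=[\lambda,\mu]$ and $X'=[\lambda',\mu']$ be pure, and take $\phi\in H(X)$, $\phi'\in H(X')$, $\psi\in K(X)$ and $\psi'\in K(X')$. Composing \eqref{tensorA} with two units or two counits gives
\[
(\phi\otimes_A\phi')_\eta=(\rho^-_\mu\otimes1)(\phi_\eta\otimes\phi'_\eta),\qquad
(\psi\otimes_A\psi')^\varepsilon=(\psi^\varepsilon\otimes\psi'^\varepsilon)(\delta^-_\mu\otimes1).
\]
Hence, by \eqref{LR} and \eqref{cross},
\begin{align*}
m_B(\iota_B(\phi)\otimes\iota_B(\phi'))&=(1_A\otimes\iota_{\mu\mu'})\big[(\rho^-_\mu\otimes1)(\phi_\eta\otimes\phi'_\eta),1\big]=\iota_B(\phi\otimes_A\phi'),\\
(\pi_B(\psi)\otimes\pi_B(\psi'))\Delta_B&=\big[(\psi^\varepsilon\otimes\psi'^\varepsilon)(\delta^-_\mu\otimes1),1\big](1_A\otimes\pi_{\mu\mu'})=\pi_B(\psi\otimes_A\psi'),\\
z_g^B\,{}^g\iota_B(\phi)&=(1_A\otimes\iota_{{}^g\mu})\big[(z_g^A\otimes1)\,{}^g(\phi_\eta),1\big]=\iota_B(g\cdot\phi).
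\end{align*}
Also $\eta_B=\iota_B(1_A)$ and $\varepsilon_B=\pi_B(1_A)$. Comparison with \eqref{alg} and \eqref{coalg} yields
\begin{gather*}
m_B(s\otimes s)=sm,\qquad \eta_B=s\eta,\qquad z_g^B\,{}^gs=sz_g,\\
d_A(r\otimes r)\Delta_B=\Delta r,\qquad d_A^{-1}\varepsilon_B=\varepsilon r.
\end{gather*}
Since $rs=1$, the tuple $Z^G(A)_{d_A}$ formed with this splitting is exactly $\Theta^G_\alpha(A)$.

In the unitary case, choose the inclusions for both $\theta$ and $R$ as in the proof of Theorem \ref{thm1}(ii). By \eqref{star} for $R$ we have $\iota_B(\phi)^*=\pi_B(\phi^*)$, and \eqref{star} for $\theta$ then gives $s^*=d_Ar$. So $v\coloneqq d_A^{-1/2}s$ is an isometry with $vv^*=P$, and
\[
v^*\eta_B=d_A^{1/2}\,w,\qquad (v\otimes v)^*\Delta_Bv=(d_\theta/d_A)^{1/2}\,x,\qquad v^*z_g^B\,{}^gv=z_g.
\]
Thus the Q-system formed with the splitting $(v,v^*)$ is $(\theta,w,x,z)$.
\end{proof}
\end{thm}

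\end{document}
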